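\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The number of $D(n)$-quadruples]{Chains of extensions, a gap principle with arbitrary exponent, and the number of $D(n)$-quadruples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four distinct positive integers form a \emph{$D(n)$-quadruple} if adding $n$ to the product of any two of them gives a square. For every $n\ne0$ we determine the exponent of growth of the number of $D(n)$-quadruples in $[1,N]$. When $n$ is a square we obtain an asymptotic formula of order $N^{1/3}\log N$, and otherwise we show that the number is $O(N^\ep)$. The second statement comes from a gap principle: for nonsquare $n$, the largest element exceeds any prescribed power of the second largest, with finitely many exceptions. It follows that a weak form of the uniform $abc$ conjecture implies Dujella's finiteness conjecture for $D(n)$-quadruples.
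\end{abstract}

\maketitle

\section{Introduction}

Fix a nonzero integer $n$. Distinct positive integers $a_1,\dots,a_m$ form a \emph{$D(n)$-$m$-tuple} when all the numbers $a_ia_j+n$ with $i\ne j$ are squares. The $D(256)$-quadruple $\{1,33,68,105\}$ goes back to Diophantus, and $\{1,8,11,16\}$ is a $D(-7)$-quadruple. There are infinitely many $D(n)$-quadruples when $n$ is a square~\cite{D93}, and Dujella has conjectured that there are only finitely many for every other~$n$ (see~\cite{D08,Dbook}). None exist if $n\equiv2\pmod4$, by a congruence argument~\cite{Brown}. Apart from this, the conjecture appears to be known only for $n=-1$ and $n=-4$: here finiteness was proved by Dujella, Filipin, and Fuchs~\cite{DFF}, and nonexistence by Bonciocat, Cipu, and Mignotte~\cite{BCM}.

Asymptotic formulas for the number of $D(n)$-pairs and triples in $[1,N]$ were found by Dujella~\cite{D08} for $n=1$, by Ad\v zaga, Dra\v zi\'c, Dujella, and Peth\H o~\cite{ADDP} for prime $|n|$, and by Badesa~\cite{Badesa} in general. Let $Q_n(N)$ be the number of $D(n)$-quadruples in $[1,N]$. Dujella~\cite{D08} found the order of magnitude of $Q_1(N)$, and Martin and Sitar~\cite{MS} proved that $Q_1(N)\sim CN^{1/3}\log N$, where
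\[
 C=\frac{B(\frac13,\frac13)}{2^{2/3}\pi^2}\approx0.3383
\]
and $B$ is the beta function. We know of no such result for other values of~$n$ for which quadruples exist. Our main theorem treats all $n$.

\begin{theorem}\label{main}
Let $n$ be a nonzero integer and let $N\ge2$.
\begin{enumerate}
\item[(a)] If $n=k^2$ with $k\ge1$, then
\[
 Q_n(N)=C\,k^{2/3}\,g\Big(\frac{k}{(k,2)}\Big)N^{1/3}\log N+O_n(N^{1/3}),
\]
where $g$ is the multiplicative function given on prime powers by
\[
 g(\ell^h)=\frac{\ell-2}{\ell+1}\,\ell^{-\lceil 2h/3\rceil}
 +\frac{3(\ell-1)}{\ell+1}\sum_{i=1}^{h-1}\ell^{-i-\lceil 2(h-i)/3\rceil}
 +\frac{3}{(\ell+1)\ell^{h-1}}.
\]
\item[(b)] If $n$ is not a square, then $Q_n(N)\ll_{n,\ep}N^\ep$ for every $\ep>0$.
\end{enumerate}
\end{theorem}

\noindent For $n=4$, $9$, and $16$, the leading constants are $2^{2/3}C$, $\frac56\cdot3^{2/3}C$, and $4^{2/3}C$.

The proof rests on two gap principles. We write every quadruple as $a<b<c<d$ and define nonnegative integers $r,s,t,x,y,z$ by
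\[
 ab+n=r^2,\quad ac+n=s^2,\quad bc+n=t^2,\quad ad+n=x^2,\quad bd+n=y^2,\quad cd+n=z^2.
\]
The quadruple is \emph{regular} if
\begin{equation}\label{regular}
 n(c+d-a-b)^2=4(ab+n)(cd+n).
\end{equation}
Since $c+d>a+b$, this can happen only if $n$ is a square. The first gap principle applies to all $n$ and is proved in Section~\ref{chains}.

\begin{theorem}\label{cubic}
Every $D(n)$-quadruple that is not regular satisfies $d\gg_n a^2c^3$.
\end{theorem}

For nonsquare $n$, we show in Section~\ref{gap} that the exponent $3$ may be replaced by any number.

\begin{theorem}\label{anyK}
Suppose that $n$ is not a square, and let $K>0$. Then only finitely many $D(n)$-quadruples satisfy $d\le c^K$.
\end{theorem}

This falls short of Dujella's conjecture, because no polynomial upper bound for $d$ in terms of $c$ is available to us. Such a bound follows from the following weak form of the uniform $abc$ conjecture~\cite{GS}, in which $h$ is the absolute logarithmic height and $\Delta_F$ is the discriminant.
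\begin{itemize}
\item[(ABC)] There is a constant $A$ such that $h(\kappa)\le A\big(1+\log|\Delta_F|+\sum_{\ell\in S}\log\ell\big)$ whenever $F$ is a number field of degree at most $4$, $S$ is a finite set of rational primes, and $\kappa$ and $1-\kappa$ are elements of $F$ that are units away from $S$.
\end{itemize}

\begin{corollary}\label{abc}
If {\rm(ABC)} holds, then for each nonsquare $n$ there are only finitely many $D(n)$-quadruples.
\end{corollary}

When $n=\pm1$, the extensions of the pair $\{a,c\}$ fall into recurrence sequences generated by the unit $s+\sqrt{ac}$, and the congruence method of Dujella and Peth\H o~\cite{DP} compares these with the sequences for $\{b,c\}$. For general $n$ this number need not be a unit. We use $(s+\sqrt{ac})/\sqrt n$ regardless: if $d\le c^K$, we multiply by it only a bounded number of times, and so the denominators it introduces stay bounded. Passing from a quadruple to a smaller one is an idea of Dujella~\cite{D04}. For positive~$n$, a polynomial counterpart of Theorem~\ref{anyK} is due to Filipin and Jurasi\'c~\cite{FJ}.

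We deduce Theorem~\ref{main} in Section~\ref{count}, and we postpone a routine lattice point estimate to Section~\ref{lattice}. All implied constants may depend on $n$.

\section{Chains of extensions}\label{chains}

We first attach a doubly infinite sequence of rational numbers to any $D(n)$-triple. After fixing some conventions for limiting arguments, we record the congruences that these sequences satisfy and prove Theorem~\ref{cubic}.

\subsection{Constructing the chains}

Let $\{p,q,u_0\}$ be a $D(n)$-triple, and let $\sigma,X_0,Z_0$ be the nonnegative square roots of $pq+n$, $pu_0+n$, $qu_0+n$. Fix a complex square root of $n$, and define $X_j$ and $Z_j$ for all $j\in\Z$ by the mutually inverse substitutions
\begin{equation}\label{subst}
 \sqrt n\,X_{j\pm1}=\sigma X_j\pm pZ_j,\qquad \sqrt n\,Z_{j\pm1}=\sigma Z_j\pm qX_j.
\end{equation}
These preserve the equation $qX^2-pZ^2=n(q-p)$, so there are numbers $u_j$ with $pu_j+n=X_j^2$ and $qu_j+n=Z_j^2$. We call $(u_j)$ the \emph{chain over $(p,q)$ through $u_0$}, and we call the term $u_j$ \emph{even} or \emph{odd} according to the parity of $j$. If $u$ is an even term, then $pu+n$ and $qu+n$ are rational squares; if $u$ is odd, then $n(pu+n)$ and $n(qu+n)$ are.

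Squaring~\eqref{subst} gives
\begin{equation}\label{nbr}
 u_{j\pm1}=p+q+u_j+\tfrac2n(pqu_j\pm\sigma X_jZ_j),
\end{equation}
and therefore
\begin{equation}\label{sumprod}
 u_{j+1}+u_{j-1}=2(p+q+u_j)+\tfrac4npqu_j,\qquad u_{j+1}u_{j-1}=(p+q-u_j)^2-4\sigma^2.
\end{equation}
Thus any two consecutive terms $u,u'$ satisfy
\begin{equation}\label{consec}
 n(p+q-u-u')^2=4\sigma^2(uu'+n),
\end{equation}
which can also be written as
\begin{equation}\label{expanded}
 (p-u')^2-2(q+u)(p+u')-\tfrac4n\,qu\,pu'+(q-u)^2-4n=0.
\end{equation}
This relation is symmetric in $p,q,u,u'$ and is the same as~\eqref{regular}.

\subsection{Working along sequences}

Our arguments concern an infinite sequence of hypothetical counterexamples, and asymptotic notation refers to this sequence. The symbols $\ll$, $\asymp$, and $\to\infty$ refer to absolute values. We pass to subsequences without comment, so that every real quantity we meet either converges or tends to infinity.

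A rational quantity is \emph{quasi-integral} if its denominator is bounded along the sequence. A bounded quasi-integer may be assumed constant. In this section and the next, $U\equiv V\pmod q$ means that $(U-V)/q$ is quasi-integral. Such congruences may be multiplied by quasi-integers and divided by nonzero rational constants. We use the following principle repeatedly:
\begin{equation}\label{principle}
 \text{if $U\equiv V\!\!\pmod q$ and $U-V\ll q$, then $(U-V)/q$ is a rational constant.}
\end{equation}
In particular, congruent quantities that are both $o(q)$ are equal.

\begin{lemma}\label{cong}
In a sequence of chains over $(p,q)$, consider the terms at bounded distance from $u_0$.
\begin{enumerate}
\item[(i)] Each such term $w$ is quasi-integral, and there is a quasi-integer $Z(w)$ with
\begin{align*}
 Z(w)^2&=qw+n, & Z(w)&\equiv Z_0\pmod q &&\text{if $w$ is even},\\
 Z(w)^2&=n(qw+n), & Z(w)&\equiv\sigma Z_0\pmod q &&\text{if $w$ is odd}.
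\end{align*}
\item[(ii)] Renumber the chain as $(w_j)$, in either direction, with $w_0$ one of these terms. Then for each fixed $j$,
\[
 w_j\equiv(1-j)w_0+jw_1+j(j-1)p\pmod q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{nbr} and~\eqref{sumprod}, the number $n^{|j|}u_j$ is an integer. Take $Z(u_j)=Z_j$ for even $j$ and $Z(u_j)=\sqrt n\,Z_j$ for odd $j$. The rest of (i) follows from~\eqref{subst} and $\sigma^2\equiv n$. Part (ii) holds because the second differences of the chain are congruent to $2p$, by~\eqref{sumprod}.
\end{proof}

For a $D(n)$-triple $a<b<c$, put
\[
 e=a+b+c+\tfrac2n(abc-rst),\qquad e_+=a+b+c+\tfrac2n(abc+rst).
\]
These are the two neighbours of any element of the triple in the chain through it over the other two. We note that $ne\in\Z$ and $n(ce+n)=(st-cr)^2$. The next lemma is a form of the gap principle in~\cite{D02}.

\begin{lemma}\label{triple}
If $c$ is large in terms of $n$, then $e_+\asymp abc$ and $e\ll c/(ab)$. Either $e\ne0$ and $c\gg ab$, or else $e=0$ and $c=a+b+2r$. If $b\to\infty$ and $b=o(c)$, then $c\sim4abe/n$.
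\end{lemma}

\begin{proof}
The estimate for $e_+$ is clear if $n>0$. If $n<0$, then $ab\ge|n|$ and $-e_+\ge2abc/|n|-a-b-c$. This is at least $abc/|n|$ when $ab\ge3|n|$, and at least $c-O(1)$ otherwise. The bound for $e$ now follows from
\[
 ee_+=(a+b-c)^2-4r^2\ll c^2.
\]
If $e=0$, then $c=a+b\pm2r$; the minus sign forces $4(ab+n)<a^2$, which bounds $c$. Finally, if $b\to\infty$ and $b=o(c)$, then $e_+\sim4abc/n$ and $ee_+\sim c^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{cubic}}

Suppose that a sequence of irregular quadruples has $d=o(a^2c^3)$. Then $c\to\infty$.

Assume first that $b=o(d)$. For $p\in\{a,b\}$, the integer $\xi_p=\sqrt{(pc+n)(pd+n)}-pz$ satisfies
\begin{equation}\label{xi}
 \xi_p(\xi_p+2pz)=n\big(p(c+d-p)+n\big).
\end{equation}
Since $\xi_p+2pz\ge pz$, we have $\xi_p\ll\sqrt{d/c}$, and so
\[
 \xi_p=\frac{n(c+d)}{2z}-\frac{np}{2z}+\frac{n^2-\xi_p^2}{2pz}
 =\frac{n(c+d)}{2z}+O\bigg(\sqrt{\frac bd}+\sqrt{\frac d{a^2c^3}}\bigg).
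\]
The error term tends to $0$, whence $\xi_a=\xi_b=\xi$, say. Now~\eqref{xi} is a quadratic equation in $p$ with roots $a$ and $b$. Their product and sum give $\xi^2=n(ab+n)$ and $2z\xi=n(c+d-a-b)$. Hence the quadruple is regular, a contradiction.

Assume instead that $b\asymp d$. Lemma~\ref{triple} gives $d=b+c+2t$. If $a\to\infty$, the same lemma gives $c=a+b+2r=d$, so $a$ is constant. The identity $(rs)^2-(at)^2=n(a(b+c-a)+n)$ shows that $rs-at$ is bounded and has the sign of $n$. Consequently
\[
 (r+s)^2-x^2=2(rs-at)+n
\]
is bounded and nonzero, which is impossible because $r+s\to\infty$. \qed

\section{A gap principle with arbitrary exponent}\label{gap}

Throughout the proof of Theorem~\ref{anyK}, $n$ is not a square, and we suppose that we are given a sequence of $D(n)$-quadruples with $c\to\infty$ and $d\le c^K$. By Theorem~\ref{cubic} we have $d\gg c^3$. Congruences are modulo $c$ unless another modulus is shown.

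For $p\in\{a,b\}$, the \emph{$p$-chain} is the chain over $(p,c)$ through $d$. Both chains have $Z_0=z$. We follow each of them down to its smallest terms, which gives two expressions for the size of $d$ and two for its residue modulo $c$. We then show that these are incompatible. Note that $0$ is never an even term of a chain, because $n$ is not a square.

\subsection{Locating the bottom of a chain}

We begin by describing what happens near a constant term.

\begin{lemma}\label{const}
Let $p$ be constant and $q\to\infty$. Suppose that a chain over $(p,q)$ has a constant term $u\ne0$ at bounded distance from $u_0$. Then the neighbours of $u$ are asymptotic to $\lambda^{\pm1}q$, where $\lambda$ is real and
\[
 \lambda+\lambda^{-1}=2+4pu/n.
\]
If $\lambda$ is rational, then $u$ is even, its neighbours are $\lambda^{\pm1}q+O(1)$, and either $u=p$, or $u=-n/p$ and $\lambda=-1$.
\end{lemma}

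\begin{proof}
The first assertion follows from~\eqref{sumprod}. Suppose that $\lambda\in\Q$, so that $pu(pu+n)$ is a rational square. Put $\eta=1$ if $u$ is even and $\eta=n$ if $u$ is odd. Then $\eta(pu+n)$ is a square, and $\eta(qu+n)=Z(u)^2$; in particular $\eta u>0$.

If $pu+n=0$, then $nu<0$, so $u$ is even, and its neighbours are $-q+O(1)$ by~\eqref{nbr}. Otherwise $\eta pu=\rho^2$ for a nonzero rational constant $\rho$, and
\[
 (\rho\sigma)^2-(pZ(u))^2=\eta pn(u-p).
\]
The left side is a difference of squares of quasi-integers that tend to infinity, and so it can be constant only if it vanishes. Thus $u=p$. Then $\eta\sigma^2=Z(u)^2$, so $u$ is even and $Z(u)=\pm\sigma$. By~\eqref{nbr}, the neighbours of $u$ are linear functions of $q$.
\end{proof}

\begin{lemma}\label{types}
Let $p\in\{a,b\}$, and put $\sigma=\sqrt{pc+n}$ and $\tau=4pc/n$. The $p$-chain has one of the following three types. All terms mentioned are at constant distance from $d$.
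\begin{enumerate}
\item[\bf Null.] The chain contains $0$, at distance $|\nu|$ from $d$ for some odd integer $\nu$, and
\[
 z\equiv\pm\sigma,\qquad d\equiv\nu^2p+2\nu\sigma,\qquad d\sim\big(p+c+2\operatorname{sgn}(\nu)\sigma\big)\tau^{|\nu|-1}.
\]
\item[\bf Constant.] The number $p$ is constant, and there is a constant term $u\ne0$ at some distance $m$ from~$d$. If $u'\sim\lambda c$ is its neighbour on the side of $d$, then
\[
 d\equiv mu'+O(1),\qquad d\sim\lambda c\,\tau^{m-1}.
\]
\item[\bf Generic.] There are consecutive terms $w$ (even) and $w^*$ (odd), both $o(c)$, with $pw\to\infty$ and $pw^*\to\infty$. Each is the smaller neighbour of the other. We have $ww^*\ll c/p$, and $ww^*\sim nc/(4p)$ if $p=o(c)$. For some even integer $\mu\notin\{0,2\}$,
\[
 d\equiv(1-\mu)w+\mu w^*+\mu(\mu-1)p,\qquad
 d\sim\begin{cases}w\,\tau^{-\mu},&\mu<0,\\ w^*\tau^{\mu-1},&\mu>0.\end{cases}
\]
\end{enumerate}
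\end{lemma}

\begin{proof}
Let $u$ be any term with $pu\to\infty$. By~\eqref{sumprod}, its larger neighbour is asymptotic to $\tau u$, and its smaller neighbour is
\begin{equation}\label{smaller}
 (1+o(1))\frac{(p+c-u)^2-4\sigma^2}{\tau u}\ll\frac{|u|}{pc}+\frac c{p|u|}.
\end{equation}
Start at $d$, and keep moving to the smaller neighbour until a term $u=o(c)$ is reached. Each step reduces the size by a factor $\gg c$, so the number $m\ge1$ of steps is bounded. At each intermediate term, and at $u$ itself if $pu\to\infty$, the bound~\eqref{smaller} shows that the preceding term is the larger neighbour. So each term visited is asymptotic to $\tau$ times the next, with the possible exception of the last step when $pu$ is bounded.

If $pu$ is bounded, then either $u=0$, or $p$ and $u\ne0$ are constant. If $pu\to\infty$, then the next term $u^*$ is $o(c)$ by~\eqref{smaller}. It cannot happen that $p$ and $u^*\ne0$ are both constant, since then $u\asymp c$ by Lemma~\ref{const}. So either $u^*=0$ or $pu^*\to\infty$. This gives the three types and the formulas for the size of $d$, while~\eqref{smaller} gives the statements about $ww^*$.

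The congruences for $d$ come from Lemma~\ref{cong}(ii), with $(w_0,w_1)$ equal to $(0,p+c+2\sigma)$, $(u,u')$, and $(w,w^*)$ respectively. In the null case $0$ is an odd term, so $\sigma z\equiv Z(0)=\pm n$ and $z\equiv\pm\sigma$. In the generic case $\mu\ne0$ because $d>c$, and $\mu=2$ would give $d\ll c^2$.
\end{proof}

We collect some consequences for later reference.
\begin{enumerate}
\item[(F1)] Suppose that $p$ is constant. If the $p$-chain has a constant term, zero or not, at distance $m$ from $d$, then $d\asymp c^m$ and hence $m\ge3$. If the chain is generic, then $d$ does not have the order of an integer power of $c$.
\item[(F2)] Suppose that $p\asymp c$. If the $p$-chain is generic, then $w$ and $w^*$ are nonzero constants; hence $d$ has the order of an even power of $c$, and $c-p\asymp c$ by~\eqref{consec}. If the chain is null and $c-p\asymp c$, then $d\asymp c^{2|\nu|-1}$.
\item[(F3)] If the $a$-chain is of constant type and $d$ is congruent to a quantity that is $o(c)$, then $\lambda\in\Q$ by~\eqref{principle}. By Lemma~\ref{const}, $u$ is then even and $d\equiv O(1)$.
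\item[(F4)] If both chains have an even term that is $o(c)$, then the corresponding values of $Z$ are $o(c)$ and congruent to $z$, so the two terms are equal. Their common value $w$ is positive, since $w\ne0$ and $cw+n\ge0$. If $w\notin\{a,b\}$, then
\[
 c\gg\min(a,w)^2\max(b,w)^3.
\]
Indeed, for a suitable constant integer $L$, the set $\{La,Lb,Lw,Lc\}$ is a $D(nL^2)$-quadruple, and Theorem~\ref{cubic} applies to it.
\end{enumerate}

\subsection{Eliminating three configurations}

\begin{lemma}\label{GG}
The two chains are not both generic.
\end{lemma}

\begin{proof}
Suppose that they are. By (F4) they share the even term $w$. Let $w^*,\mu$ belong to the $a$-chain and $v^*,\nu$ to the $b$-chain. Since $aw\to\infty$ and $w^2+n$ is a square for only finitely many integers $w$, we have $w\notin\{a,b\}$. Put $M=\max(b,w)$, so that $M\to\infty$. By (F4), we have $b=o(c)$ and $w^*\asymp c/(aw)\gg M^2$.

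The two residues of $d$ are $o(c)$, and so they are equal:
\begin{equation}\label{GGeq}
 (1-\mu)w+\mu w^*+\mu(\mu-1)a=(1-\nu)w+\nu v^*+\nu(\nu-1)b.
\end{equation}
Hence $\mu w^*\sim\nu v^*$. As $w^*/v^*\sim b/a$, we see that $a\asymp b$ and that $\mu$ and $\nu$ have the same sign. The two formulas for the size of $d$ then force $\mu=\nu$, and~\eqref{GGeq} becomes
\[
 w^*-v^*=(\mu-1)(b-a).
\]
Now write down~\eqref{expanded} with $(q,u)=(c,w)$, once for $(p,u')=(a,w^*)$ and once for $(p,u')=(b,v^*)$. Subtracting gives $cw(aw^*-bv^*)\ll c(b-a)$. But
\[
 aw^*-bv^*=(b-a)\big((\mu-1)b-w^*\big),
\]
so $w^*\ll b\le M$, a contradiction.
\end{proof}

\begin{lemma}\label{bbig}
We have $b\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $a$ and $b$ are constant. By (F1) and Lemma~\ref{GG}, both chains have a constant term at the same distance $m\ge3$ from $d$. The formulas for the size of $d$ give
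\[
 \lambda_aa^{m-1}=\lambda_bb^{m-1},
\]
where we put $\lambda_p=1$ for a null chain. If $\lambda_a$ or $\lambda_b$ is irrational, then both are elements of norm $1$ in the same quadratic field, and taking norms gives $a=b$. So both are rational. If $m$ is odd, then both chains are null by Lemma~\ref{const}, and again $a=b$.

If $m$ is even, then the two constant terms have a common value $u$ by (F4), and
\[
 u\in\{a,-n/a\}\cap\{b,-n/b\}.
\]
Thus $n=-ab$ and $u\in\{a,b\}$; since $au+n\ge0$, in fact $u=b$. With $\gamma=b/a$, we get $\lambda_a=-1$, $\lambda_b=-\gamma^{1-m}$, and $\lambda_b+\lambda_b^{-1}=2-4\gamma$. Therefore
\[
 \gamma^{2m-2}-4\gamma^m+2\gamma^{m-1}+1=0.
\]
This monic polynomial with constant term $1$ has no rational root $\gamma>1$.
\end{proof}

\begin{lemma}\label{bsmall}
We have $b=o(c)$.
\end{lemma}

\begin{proof}
Suppose that $b\asymp c$. By Lemma~\ref{triple}, either $c=a+b+2r$, or $a$ and $e\ne0$ are constant.

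Assume first that $c=a+b+2r$. Then $s=a+r$ and $t=b+r$, so that $t\equiv-s$ and $b\equiv a-2s$. If the $b$-chain is null with index $\nu$, we therefore have
\begin{equation}\label{euler}
 z\equiv\pm s,\qquad d\equiv\nu^2a-2\nu(\nu+1)s;
\end{equation}
here $|\nu|\ge3$ because $d\gg c^3$. We claim that both chains are null. If $a\asymp c$, then $c-a\asymp c-b\asymp c$, so by (F2) the two chains have the same type. By Lemma~\ref{GG} both are null, and their indices have the same absolute value. If $a=o(c)$, then $b\sim c$, so the $b$-chain is null by (F2). The residue of $d$ in~\eqref{euler} is then $o(c)$ and unbounded, so the $a$-chain is not of constant type, by (F3). If it were generic, then $Z(w)\equiv\pm s$ would give $w=a$; but $a^2+n$ cannot be a square when $aw\to\infty$. This proves the claim.

Let $\mu$ be the index of the null $a$-chain. Comparing its congruence with~\eqref{euler} gives
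\[
 (\mu^2-\nu^2)a+2(\mu+\nu+\nu^2)s\equiv0,
\]
and $\mu+\nu+\nu^2$ is odd. If $a\asymp c$, this says that $s\equiv0$, so that $n\equiv s^2\equiv0$, which is false. If $a=o(c)$, the left side is $o(c)$ and has the order of $s$, contrary to~\eqref{principle}.

Assume now that $a$ and $e\ne0$ are constant. Since $e$ is an odd term of the chain over $(a,c)$ through $b$, Lemma~\ref{const} shows that $\lim b/c$ is irrational. Hence, for a rational constant $\kappa$,
\begin{equation}\label{irr}
 \kappa b\equiv O(1)\quad\text{implies}\quad\kappa=0.
\end{equation}

Suppose that the $b$-chain is generic, with index $\mu$. By (F1) and (F2), the $a$-chain has an even constant term, and this term must be $a$ by (F4). The corresponding $\lambda$ is rational, because $a^2+n$ is a square, and so $d\equiv O(1)$. But $d\equiv\mu(\mu-1)b+O(1)$ as well, contrary to~\eqref{irr}.

So the $b$-chain is null, with index $\nu$, say. By (F1) and (F2), the $a$-chain has a constant term $u$ at the odd distance $m=2|\nu|-1\ge3$; in particular $|\nu|\ge3$. We have
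\[
 Z(u)\equiv sz\equiv\pm(st-cr),
\]
where the first and last quantities are $O(\sqrt c)$, so $u=e$. One neighbour of $e$ is $b$, and the other is congruent to $-b+O(1)$ by~\eqref{sumprod}. Thus $d\equiv\pm mb+O(1)$. On the other hand, applying~\eqref{consec} to the consecutive terms $a,e$ over $(b,c)$ gives $b+c-a-e=2Xt$, where $X=\sqrt{1+ae/n}$ is rational. Moreover $X>1$, since $n(ce+n)\ge0$ forces $ne>0$. Hence
\[
 d\equiv\nu^2b+2\nu t\equiv(\nu^2+\nu/X)b+O(1).
\]
By~\eqref{irr}, we get $2|\nu|-1=|\nu^2+\nu/X|>\nu^2-|\nu|\ge2|\nu|$, a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{anyK}}

We now know that $b\to\infty$ and $b=o(c)$, so that $c\sim4abe/n$ by Lemma~\ref{triple}. We first reduce to a single configuration.

\begin{lemma}\label{last}
The number $a$ is constant, the $b$-chain is generic with $w=a$ and $w^*=e$, and $e/b$ tends to a nonzero rational number $\lambda$. If $\mu$ is the index of the $b$-chain, then one of the following holds.
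\begin{enumerate}
\item[(i)] The $a$-chain has the constant term $a$, and $\lambda=1-\mu$.
\item[(ii)] The $a$-chain is null, with index $\nu$, and $\mu^2(\lambda+\mu-1)^2=16\nu^2a^2\lambda/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $b$-chain is null or generic, and in either case the residue it gives for $d$ is $o(c)$.

Suppose that the $a$-chain is of constant type. By (F3), its constant term $u$ is even and $d\equiv O(1)$. A null $b$-chain would give an unbounded residue, so the $b$-chain is generic, with $w=u$ and $w^*=(1-\mu)b+O(1)$. Therefore $c\asymp bww^*\asymp b^2$, and (F4) forces $w=a$. Then $w^*=e$, and we are in case (i).

The chains are not both null, since $s\equiv\pm t$ is impossible for $0<s<t=o(c)$. So it remains to consider the case $\{p,q\}=\{a,b\}$, where the $p$-chain is generic with index $\mu$ and the $q$-chain is null with index $\nu$. Put $\sigma=\sqrt{qc+n}$, so that $\sigma\asymp q\sqrt{p|e|}$ and $q=o(\sigma)$. From $Z(w)\equiv z\equiv\pm\sigma$ we get $w=q$, and hence $w^*=e$. Equating the two residues of $d$ gives
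\begin{equation}\label{lin}
 \mu e+\mu(\mu-1)p+(1-\mu-\nu^2)q=2\nu\sigma.
\end{equation}
By~\eqref{consec} for the consecutive terms $p,e$ over $(q,c)$, we have $c\equiv p+e-q\pmod\sigma$. Multiplying by $q$ yields
\begin{equation}\label{modsigma}
 q(p+e-q)+n\equiv0\pmod\sigma.
\end{equation}

Let $f$ be whichever of $p$ and $e$ is smaller in absolute value. Using~\eqref{lin} to eliminate the other one from~\eqref{modsigma}, we find rational constants $\kappa_1,\kappa_2$ with
\[
 n+q(\kappa_1f+\kappa_2q)\equiv0\pmod\sigma.
\]
Clearly $qf\ll\sigma$. Also~\eqref{lin} gives $q\sqrt{p|e|}\ll\max(p,|e|)$, so that $q^2\ll p|e|$ and hence $q^2\ll\sigma$. By~\eqref{principle},
\[
 n+q(\kappa_1f+\kappa_2q)=\kappa\sigma
\]
for a rational constant $\kappa$. Squaring shows that $n^2\equiv\kappa^2n\pmod q$. If $q\to\infty$, it follows that $n=\kappa^2$, contrary to hypothesis. Hence $q=a$ is constant and $p=b$.

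Now $\sigma=s\asymp\sqrt{b|e|}$, so~\eqref{lin} forces $b\asymp e\asymp s$. By~\eqref{lin} and~\eqref{modsigma}, both $(e+(\mu-1)b)/s$ and $(e+b)/s$ have rational limits. Since $\mu\ne2$, so do $b/s$ and $e/s$. Finally $s^2/b^2\to4a^2\lambda/n$, and squaring~\eqref{lin} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{anyK}]
We keep the notation of Lemma~\ref{last} and put $\theta=4a^2/n$. In the chain over $(a,b)$ through $c$, the term that follows $c$ and $e$ is $O(b^2/c)=O(1)$ by~\eqref{sumprod}. It is even, and so it is a nonzero constant. Its neighbour $e$ is asymptotic to $\lambda b$ with $\lambda\in\Q$, and therefore Lemma~\ref{const} gives
\begin{equation}\label{dich}
 \lambda=-1\qquad\text{or}\qquad\theta\lambda=(\lambda-1)^2.
\end{equation}

Next we compare the two formulas for the size of $d$. With $T=b/a$, we have
\[
 c/a\sim\theta\lambda T^2,\qquad 4ac/n\sim\theta^2\lambda T^2,\qquad 4bc/n\sim\theta^2\lambda T^3.
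\]
Let $m$ be the distance from $d$ to the constant term of the $a$-chain, so that $m=|\nu|$ in case (ii). Then
\[
 \frac da\sim\frac{\lambda_0}\theta(\theta^2\lambda T^2)^m\qquad\text{and}\qquad
 \frac da\sim\begin{cases}(\theta^2\lambda T^3)^{-\mu},&\mu<0,\\ \lambda T(\theta^2\lambda T^3)^{\mu-1},&\mu>0,\end{cases}
\]
where $\lambda_0+\lambda_0^{-1}=2+\theta$ in case (i) and $\lambda_0=1$ in case (ii). Writing $j=|\mu|/2$, we obtain
\begin{equation}\label{lead}
\begin{aligned}
 m&=3j &&\text{and}& \lambda_0\theta^{2j-1}\lambda^{j}&=1 &&\text{if }\mu<0,\\
 m&=3j-1 &&\text{and}& \lambda_0\theta^{2j-1}\lambda^{j-1}&=1 &&\text{if }\mu>0.
\end{aligned}
\end{equation}

In case (i), $\lambda=1-\mu$ is an odd integer other than $-1$. So $\theta=\mu^2/\lambda$ by~\eqref{dich}, and $\lambda_0=\lambda^{\pm1}$. The products in~\eqref{lead} then have positive $2$-adic valuation, a contradiction.

In case (ii) we have
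\begin{equation}\label{caseii}
 j^2(\lambda+\mu-1)^2=m^2\theta\lambda.
\end{equation}
If $\lambda=-1$, then $|\theta|=1$ by~\eqref{lead}, and so $j|\mu-2|=m$. This reads $2j+2=3$ or $2j^2-5j+1=0$, and neither has an integer solution. Hence $\lambda\ne-1$ and $\theta\lambda=(\lambda-1)^2$, so that $\lambda\ne1$ as well. Now~\eqref{lead} becomes
\[
 (\lambda-1)^{4j-2}=\lambda^i,
\]
where $i=j-1$ if $\mu<0$ and $i=j$ if $\mu>0$. For $i\ge1$ this is a monic equation with constant term $1$, and so it has no rational root other than possibly $\pm1$. Therefore $i=0$, which gives $\mu=-2$, $m=3$, $\lambda=2$, and $\theta\lambda=1$. But then~\eqref{caseii} says that $1=9$. This contradiction establishes the theorem.
\end{proof}

\subsection{Proof of Corollary~\ref{abc}}

Put $\xi=x/\sqrt a$, $\eta=y/\sqrt b$, and $\zeta=z/\sqrt c$. Let $S$ be the set of primes dividing $nabc(b-a)(c-a)(c-b)$. The numbers $\xi\pm\eta$ are integral away from $S$, and their product is $n(b-a)/(ab)$; so they are units away from $S$. The same holds for $\xi\pm\zeta$ and $\eta\pm\zeta$. Hence
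\[
 \kappa=\frac{\xi-\eta}{\xi+\zeta}\qquad\text{and}\qquad1-\kappa=\frac{\eta+\zeta}{\xi+\zeta}
\]
are units away from $S$ in $F=\Q(\sqrt{ab},\sqrt{ac})$. Each of $\xi^2,\eta^2,\zeta^2$ is $d+O(1)$, so $0<|\kappa|\ll1/d$ and $h(\kappa)\ge\frac14\log d-O(1)$. On the other hand, (ABC) gives $h(\kappa)\ll\log c$. Thus $d\le c^K$ for some $K$ depending only on $n$, and Theorem~\ref{anyK} applies. \qed

\section{Counting $D(n)$-quadruples}\label{count}

In this section we prove Theorem~\ref{main}. Part (b) follows quickly from Theorem~\ref{anyK}. For part (a) we reduce to one explicit family of quadruples, as was done for $n=1$ in~\cite{D08,MS}, and then count that family directly.

\subsection{Discarding the exceptional quadruples}

\begin{lemma}\label{few}
For $1\le Y\le N^2$, there are $\ll_\ep Y^{1/2}N^\ep$ $D(n)$-quadruples in $[1,N]$ with $ab\le Y$.
\end{lemma}

\begin{proof}
There are $O(Y^{1/2})$ choices for $r$, and each gives $O(N^\ep)$ factorizations $ab=r^2-n$. Given $a$ and $b$, any third element $c$ is determined by a solution of
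\[
 (bs)^2-ab\,t^2=nb(b-a).
\]
For nonzero integers $A$ and $M$, the equation $U^2-AV^2=M$ has $\ll_\ep|AMP|^\ep$ solutions with $|U|,|V|\le P$ (see~\cite[Lemma 3.5]{VW}). So there are $O(N^\ep)$ choices for $c$, and likewise for $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $K\ge1$. By Theorem~\ref{anyK}, all but $O_K(1)$ of the quadruples in $[1,N]$ have $ab<c^2<N^{2/K}$. Lemma~\ref{few} gives $Q_n(N)\ll_K N^{2/K}$, and $K$ is arbitrary.
\end{proof}

From now on $n=k^2$. Define $R(N)$ to be the number of triples $(a,b,r)$ of positive integers such that $ab+k^2=r^2$ and
\begin{equation}\label{family}
 k^2\mid4rst,\qquad 4rst\le k^2N,\qquad\text{where }s=a+r,\ t=b+r.
\end{equation}
We do not require $a<b$ here.

\begin{lemma}\label{reduce}
We have $Q_n(N)=\frac12R(N)+O_\ep(N^{1/4+\ep})$.
\end{lemma}

\begin{proof}
An irregular quadruple has $d\gg(ab)^2$ by Theorem~\ref{cubic}. A regular one has $d\in\{e,e_+\}$. Since $n>0$, we have $e_+>c$ and $ee_+<c^2$, and so $d=e_+$. If $e\ne0$, then Lemma~\ref{triple} gives $d\gg abc\gg(ab)^2$ again. By Lemma~\ref{few}, all these quadruples contribute $O(N^{1/4+\ep})$.

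The remaining quadruples have $e=0$, so they are of the form
\[
 \{a,\ b,\ a+b+2r,\ 4r(a+r)(b+r)/k^2\}.
\]
Conversely, suppose that $a<b$, that $ab+k^2=r^2$, and that the last entry is an integer. It exceeds the third entry because $r>k$, and it equals the number $e_+$ attached to the first three. Hence its products with them, increased by $n$, are rational squares, and so they are squares of integers. Only finitely many triples $(a,b,r)$ have $a=b$, so the lemma follows by symmetry.
\end{proof}

\subsection{Factoring $r^2-k^2$}

Fix a sign $\pm$. Given positive integers with $ab=r^2-k^2$, write $a/(r\mp k)=\alpha/\beta$ in lowest terms. Then
\begin{equation}\label{param}
 a=\alpha\gamma,\qquad b=\beta\delta,\qquad r=\beta\gamma\pm k=\alpha\delta\mp k
\end{equation}
for positive integers $\gamma$ and $\delta$. This gives a bijection between the triples $(a,b,r)$ and the positive solutions of
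\begin{equation}\label{det}
 \alpha\delta-\beta\gamma=\pm2k,\qquad(\alpha,\beta)=1.
\end{equation}
Put $\Pi=\alpha\beta(\alpha+\beta)$ and $k'=k/(k,2)$, and define
\[
 M(\Pi)=\prod_{\ell\mid k'}\ell^{\max\{0,\,\lceil2(\ord_\ell k'-\ord_\ell\Pi)/3\rceil\}}.
\]

\begin{lemma}\label{fibre}
For either sign and for fixed coprime positive integers $\alpha,\beta$, the number of corresponding triples $(a,b,r)$ that satisfy~\eqref{family} is
\[
 \frac{(k^2N/4)^{1/3}}{M(\Pi)\,\Pi^{2/3}}+O(1).
\]
\end{lemma}

\begin{proof}
The positive solutions of~\eqref{det} are $(\gamma,\delta)=(\gamma_0,\delta_0)+i(\alpha,\beta)$ with $i\ge0$, where $\gamma_0/\alpha$ and $\delta_0/\beta$ are $O(1)$. By~\eqref{param},
\[
 r=\beta\gamma\pm k,\qquad s=(\alpha+\beta)\gamma\pm k,\qquad t=(\alpha+\beta)\delta\mp k.
\]
Hence $(rst)^{1/3}=\Pi^{2/3}(i+O(1))$, and the inequality in~\eqref{family} restricts $i$ to an interval of length $(k^2N/4)^{1/3}\Pi^{-2/3}+O(1)$.

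By~\eqref{det}, we have $(\gamma,\delta)\equiv j(\alpha,\beta)\pmod k$, where $j-i$ is an integer independent of $i$. So $r,s,t$ are congruent modulo $k$ to
\[
 j\alpha\beta,\qquad j\alpha(\alpha+\beta),\qquad j\beta(\alpha+\beta).
\]
A prime $\ell\mid k$ divides at most one of $\alpha,\beta,\alpha+\beta$. Thus two of these three products have valuation $\ord_\ell(j\Pi)$, and the third has valuation $\ord_\ell j$. If $\ord_\ell(j\Pi)<\ord_\ell k$, then $rst$ and $j^3\Pi^2$ have the same valuation; otherwise both valuations are at least $2\ord_\ell k$. Therefore $k^2\mid4rst$ if and only if $k^2\mid4j^3\Pi^2$, that is, if and only if $M(\Pi)\mid j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $\Pi_+$ and $\Pi_-$ be the values of $\Pi$ attached to $(a,b,r)$ by the two signs. Let $R_\pm$ count the triples in $R(N)$ with $\Pi_\pm\le\sqrt N$. By Lemma~\ref{fibre} and Lemma~\ref{sums} below,
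\[
 R_\pm=\Big(\frac{k^2N}4\Big)^{1/3}\frac{B(\frac13,\frac13)}{\pi^2}\,g(k')\log N+O(N^{1/3})
 =Ck^{2/3}g(k')N^{1/3}\log N+O(N^{1/3}).
\]

The fraction belonging to the opposite sign is $a/(r\pm k)=\gamma/\delta$, and $(\gamma,\delta)$ divides $2k$. Hence $\Pi_\mp\asymp\gamma\delta(\gamma+\delta)$, and
\[
 \Pi_+\Pi_-\le ab(a+b+2r)\ll rst\ll N.
\]
So a triple that is counted twice, or not at all, by $R_++R_-$ has both $\Pi_+\ll\sqrt N$ and $\Pi_-\ll\sqrt N$. In the notation of the last proof, $\gamma\delta(\gamma+\delta)\ge i^3\Pi$. The number of such triples is therefore
\[
 \ll\sum_{\substack{(\alpha,\beta)=1\\ \Pi\ll\sqrt N}}\big(1+N^{1/6}\Pi^{-1/3}\big)\ll N^{1/3},
\]
again by Lemma~\ref{sums}. Thus $R(N)=R_++R_-+O(N^{1/3})$, and Lemma~\ref{reduce} completes the proof.
\end{proof}

\section{Sums over lattice points}\label{lattice}

It remains to evaluate the sums that we used in Section~\ref{count}.

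\begin{lemma}\label{sums}
For $Y\ge2$, with sums taken over coprime positive integers $\alpha,\beta$ satisfying $\Pi=\alpha\beta(\alpha+\beta)\le Y$, we have
\[
 \sum1\ll Y^{2/3},\qquad\sum\Pi^{-1/3}\ll Y^{1/3},\qquad
 \sum\frac1{M(\Pi)\,\Pi^{2/3}}=\frac{2B(\frac13,\frac13)}{\pi^2}\,g(k')\log Y+O(1).
\]
\end{lemma}

\begin{proof}
The part of the positive quadrant where $\Pi\le Y$ has area
\[
 \tfrac12Y^{2/3}\int_0^\infty(u(1+u))^{-2/3}\,du=\tfrac12B(\tfrac13,\tfrac13)Y^{2/3}.
\]
This region is closed under decreasing either coordinate. Its portion within distance $k'$ of the axes has area $O(Y^{1/2})$ and contains $O(Y^{1/2})$ integer points. Hence for every $Y>0$, each residue class modulo $k'$ contains $\frac12B(\frac13,\frac13)Y^{2/3}/k'^2+O(Y^{1/2})$ of its integer points.

By M\"obius inversion, the number of coprime pairs in the region is $3\pi^{-2}B(\frac13,\frac13)Y^{2/3}+O(Y^{1/2})$, and these pairs are equally distributed, with the same error, among the classes with $(\alpha,\beta,k')=1$.

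The value of $M(\Pi)$ depends only on this class. For $1\le i\le\ord_\ell k'$, we have $\ell^i\mid\Pi$ exactly when $(\alpha:\beta)$ is one of three particular points of the projective line over $\Z/\ell^i\Z$. This happens for a proportion $3/((\ell+1)\ell^{i-1})$ of the classes, and different primes behave independently. The mean value of $1/M(\Pi)$ is therefore $g(k')$, and so
\[
 \sum\frac1{M(\Pi)}=\frac{3B(\frac13,\frac13)}{\pi^2}\,g(k')\,Y^{2/3}+O(Y^{1/2}).
\]
The lemma follows by partial summation.
\end{proof}

\end{document}
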